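\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\usepackage[margin=1.12in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pcoord}{\mathscr P}
\newcommand{\E}{\mathsf E}
\newcommand{\A}{\mathsf A}

\title[Short proofs of Pl\"ucker positivity and the Octopus inequality]
{Short proofs of Pl\"ucker positivity\\and the Octopus inequality}
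\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C30; Secondary 05E10, 14M15, 15B48}
\keywords{Universal Pl\"ucker coordinates, Octopus inequality, symmetric
group, Plancherel transition probabilities}

\begin{document}

\begin{abstract}
Zhu found a sharp condition under which a universal Pl\"ucker coordinate
stays positive semidefinite after one of its parameters becomes negative.
We derive this theorem, with its sharpness, from a one-line bound on the
gradient of the coordinate.  We then prove the Octopus inequality of Caputo,
Liggett, and Richthammer by merging two weights at a minimiser.  This
argument needs only linear algebra and compactness: the operator is not
squared, and no character tables or Pl\"ucker relations are used.  It also
gives the exact positivity threshold, for every choice of weights, of the
coordinates indexed by a row or a column.
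\end{abstract}

\maketitle

\section{Introduction}

Pl\"ucker positivity with one negative parameter and the Octopus inequality
each follow quickly from a single observation; this note describes the two
observations.

The \textbf{universal Pl\"ucker coordinates} of Karp and
Purbhoo~\cite{KarpPurbhoo} are elements of $\C[\Sn_n]$ whose eigenvalues
describe the fibres of the Wronski map.  They depend on $n$ parameters and are
positive semidefinite when these are nonnegative.  Zhu~\cite{Zhu} recently
extended this positivity to one negative parameter, with a sharp constant.

The \textbf{Octopus inequality} was proved by Caputo, Liggett, and
Richthammer~\cite{CLR} on the way to Aldous's spectral gap conjecture.
Dieker~\cite{Dieker} had independently conjectured it, and had verified it for
$n\leqslant4$ and for equal weights.  Cesi~\cite{Cesi} simplified the original
proof, and Zhu deduced the inequality from positivity of the
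$(2,2)$-coordinate and a Pl\"ucker relation.  These are the three complete
proofs known to us.  Each passes to the square of a weighted sum of
transpositions and ends with a spectral computation in $\Sn_4$ and $\Sn_5$.

Throughout, representations are unitary and finite-dimensional.  For
self-adjoint $A,B\in\C[\Sn_n]$, the relation $A\preceq B$ means that $B-A$
acts positive semidefinitely in all of them.  For $\lambda\vdash k$, the
Specht module $S^\lambda$ has character $\chi^\lambda$ and dimension
$f^\lambda$.  Given a $k$-element subset $X$ of $[n]=\set{1,\ldots,n}$, let
$\Sn_X\leqslant\Sn_n$ be its group of permutations.  The character sum
$\E_X^\lambda$ and the coordinate $\pcoord^\lambda$ are
\begin{equation}\label{eq:coordinate}
 \E_X^\lambda=\sum_{\sigma\in\Sn_X}\chi^\lambda(\sigma)\sigma,
 \qquad
 \pcoord^\lambda(u_1,\ldots,u_n)
 =\sum_{\substack{X\subseteq[n]\\\abs X=k}}
  \E_X^\lambda\prod_{i\notin X}u_i.
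\end{equation}
The notation $\mu\gtrdot\lambda$ means that $\mu$ is $\lambda$ with one more
box.  The \textbf{Plancherel up-transition probabilities} and their maximum
are
\[
 p^\uparrow(\lambda,\mu)=\frac{f^\mu}{(k+1)f^\lambda},
 \qquad
 \vartheta(\lambda)=\max_{\mu\gtrdot\lambda}p^\uparrow(\lambda,\mu).
\]
These probabilities are positive and sum to $1$, as the coefficient of the
identity in \eqref{eq:induction} below shows.  For $k\geqslant1$ there are at
least two of them, so $0<\vartheta(\lambda)<1$.

Our main purpose is to give a short proof of the following result.

\begin{theorem}[{Zhu~\cite[Theorem~1.1]{Zhu}}]\label{thm:one-negative}
Suppose that $\lambda\vdash k$ with $1\leqslant k\leqslant n$, that
$x_1\geqslant\cdots\geqslant x_{n-1}>0$, and that $a>0$.  Then
\[
 \pcoord^\lambda\bigl(x_1^{-1},\ldots,x_{n-1}^{-1},-a^{-1}\bigr)\succeq0
 \qquad\text{whenever}\qquad
 a\geqslant\frac{\vartheta(\lambda)}{1-\vartheta(\lambda)}
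 \sum_{i=1}^{n-k}x_i.
\]
For $n=k+1$ and equal weights, this condition on $a$ is also necessary, so
the constant cannot be lowered.
\end{theorem}

The observation behind our proof is that, for nonnegative parameters, a single
variable accounts for at most a fraction $\vartheta(\lambda)$ of the gradient:
$\partial_n\pcoord^\lambda\preceq
\vartheta(\lambda)\sum_i\partial_i\pcoord^\lambda$, where
$\partial_i=\partial/\partial u_i$.  As $\pcoord^\lambda$ is affine in $u_n$,
this bound on its slope at $u_n=0$ tells us how far below zero $u_n$ may go.

Like Zhu, we apply Young's branching rule on sets of $k+1$ letters.  The proof
in~\cite{Zhu} evaluates a sum of projections by traces and Schur's lemma,
finds the full spectrum of a signed operator on $k+1$ letters, and decomposes
the renormalised coordinate into such operators and a remainder.  Here these
three steps give way to the induced character formula, an inclusion of
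subspaces, and differentiation of a monomial.  Only positive semidefinite
elements are ever compared.

The second result is proved independently of the first, by a method different
from those of~\cite{CLR,Cesi,Zhu}.

\begin{theorem}[{Octopus inequality~\cite[Theorem~2.3]{CLR}}]\label{thm:octopus}
For $n\geqslant2$ and all weights $x_1,\ldots,x_{n-1}\geqslant0$,
\[
 \sum_{i<j<n}x_ix_j\bigl(1-(i\,j)\bigr)
 \preceq
 \Bigl(\sum_{i<n}x_i\Bigr)\sum_{i<n}x_i\bigl(1-(i\,n)\bigr).
\]
\end{theorem}

This time the observation is an identity, \eqref{eq:merging} below, which
expresses the quadratic form through two others: one in which two weights are
merged, and one in which they are made equal.  It shows that the worst case
has equal nonzero weights and an antisymmetric vector, and that case is
immediate.  The device of choosing a minimiser of least support and merging
two of its weights is borrowed from Motzkin and Straus~\cite{MotzkinStraus}.
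To our knowledge, the identity which makes it work for these operators is new.

In Section~\ref{sec:rows}, which is not needed for either theorem, the same
identity shows that the exact threshold for $\lambda=(k)$ or $(1^k)$, with
$k<n$, is $a=\sum_{i<n}x_i$.

\section{Branching of character sums}\label{sec:branching}

We use two textbook facts.  First, $(f^\lambda/k!)\,\E_X^\lambda$ acts in any
representation as the orthogonal projection onto the $S^\lambda$-isotypic
subspace for $\Sn_X$~\cite[Section~2.6]{Serre}.  In particular,
$\E_X^\lambda\succeq0$.  Second, by Young's branching
rule~\cite[Section~2.8]{Sagan}, inducing $S^\lambda$ to $\Sn_{k+1}$ gives
$\bigoplus_{\mu\gtrdot\lambda}S^\mu$.  Equivalently, the restriction of
$S^\mu$ to $\Sn_k$ contains $S^\lambda$ once if $\mu\gtrdot\lambda$, and not
at all otherwise.

\begin{lemma}\label{lem:branching}
For $\lambda\vdash k$, a set $Y\subseteq[n]$ of $k+1$ letters, and $y\in Y$,
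\begin{align}
 \sum_{q\in Y}\E^\lambda_{Y\setminus\set q}
 &=\sum_{\mu\gtrdot\lambda}\E_Y^\mu,\label{eq:induction}\\
 \E^\lambda_{Y\setminus\set y}
 &\preceq\sum_{\mu\gtrdot\lambda}p^\uparrow(\lambda,\mu)\,\E_Y^\mu.
 \label{eq:restriction}
\end{align}
\end{lemma}

\begin{proof}
The coefficient of $\sigma$ on the left of \eqref{eq:induction} is
$\sum_{q:\sigma(q)=q}\chi^\lambda(\sigma|_{Y\setminus\set q})$.  This is the
formula for the character induced from
$\chi^\lambda$~\cite[Section~3.3]{Serre}, so it equals
$\sum_{\mu\gtrdot\lambda}\chi^\mu(\sigma)$.

After multiplication by $f^\lambda/k!$, both sides of \eqref{eq:restriction}
are orthogonal projections.  The left one has as its range the
$S^\lambda$-isotypic subspace for $\Sn_{Y\setminus\set y}$, and the right one
the sum of the $S^\mu$-isotypic subspaces for $\Sn_Y$ with
$\mu\gtrdot\lambda$.  By the branching rule, the second range contains the
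first.
\end{proof}

Up to normalisation, \eqref{eq:induction} is~\cite[Proposition~2.1]{Zhu}.

\section{The gradient bound and Pl\"ucker positivity}\label{sec:gradient}

Fix $\lambda\vdash k$, where $1\leqslant k\leqslant n$, and abbreviate
$\vartheta=\vartheta(\lambda)$.  Differentiating \eqref{eq:coordinate} gives
\[
 \partial_q\pcoord^\lambda
 =\sum_{\substack{\abs Y=k+1\\q\in Y}}
  \E^\lambda_{Y\setminus\set q}\prod_{i\notin Y}u_i.
\]
Multiply \eqref{eq:restriction} and \eqref{eq:induction} by
$\prod_{i\notin Y}u_i$ and sum over $Y$.  Since
$p^\uparrow(\lambda,\mu)\leqslant\vartheta$ and every $\E_Y^\mu\succeq0$, we
obtain the \textbf{gradient bound}
\begin{equation}\label{eq:gradient}
 \partial_n\pcoord^\lambda
 \;\preceq\;\vartheta\sum_{\mu\gtrdot\lambda}\pcoord^\mu
 \;=\;\vartheta\sum_{i=1}^n\partial_i\pcoord^\lambda
 \qquad\text{for }u_1,\ldots,u_n\geqslant0.
\end{equation}
When $k=n$, all three expressions are zero.  The equality just proved is the
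infinitesimal form of the translation identity of Karp and
Purbhoo~\cite[Theorem~1.3(ii)]{KarpPurbhoo}.

\begin{proof}[Proof of Theorem~\ref{thm:one-negative}]
Let $F\succeq0$ and $G\succeq0$ be the values of $\pcoord^\lambda$ and
$\partial_n\pcoord^\lambda$ at $(x_1^{-1},\ldots,x_{n-1}^{-1},0)$.  The
coordinate in the theorem is $F-G/a$.  At this point,
$\sum_{i<n}\partial_i$ multiplies each monomial not containing $u_n$ by the
sum of $n-k$ of the weights, hence by at most $s=x_1+\cdots+x_{n-k}$; the
monomials containing $u_n$ contribute zero.  So \eqref{eq:gradient} yields
$G\preceq\vartheta(G+sF)$, and therefore
\[
 G\preceq\frac{\vartheta}{1-\vartheta}\,sF\preceq aF.
\]

Now let $n=k+1$ and let all weights equal $x$.  Then $G=\E^\lambda_{[k]}$,
and $xF+G=\sum_{\mu\gtrdot\lambda}\E^\mu_{[n]}$ by \eqref{eq:induction}.
Choose $\mu$ with $p^\uparrow(\lambda,\mu)=\vartheta$, and a nonzero vector
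$v$ in the $\Sn_k$-submodule $S^\lambda\subseteq S^\mu$.  Then $G$ multiplies
$v$ by $k!/f^\lambda$, and $xF+G$ multiplies it by
$(k+1)!/f^\mu=\vartheta^{-1}k!/f^\lambda$.  Thus
\[
 (F-G/a)\,v
 =\frac{k!}{f^\lambda}
  \left(\frac{1-\vartheta}{\vartheta x}-\frac1a\right)v,
\]
and this eigenvalue is negative when $a<\vartheta x/(1-\vartheta)$.
\end{proof}

\section{Merging weights and the Octopus inequality}\label{sec:merging}

Let $n\geqslant2$, and let $\Delta$ be the simplex of nonnegative weights
$\mathbf x=(x_1,\ldots,x_{n-1})$ with sum $1$.  By homogeneity,
Theorem~\ref{thm:octopus} says that
\[
 \Omega(\mathbf x)
 =\sum_{i<n}x_i\bigl(1-(i\,n)\bigr)-\sum_{i<j<n}x_ix_j\bigl(1-(i\,j)\bigr)
\]
is positive semidefinite on $\Delta$.  The polynomial $L=\Omega$ has
self-adjoint coefficients and degree at most one in each variable.  It visibly
has the following two properties for all $i<j<n$.
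\begin{enumerate}
\item[(a)] Conjugating $L$ by $(i\,j)$ has the same effect as exchanging $x_i$
and $x_j$.
\item[(b)] The coefficient in $L$ of any monomial divisible by $x_ix_j$
annihilates all vectors fixed by $(i\,j)$.
\end{enumerate}

These properties alone locate the worst case.

\begin{proposition}\label{prop:minimiser}
Let $L(\mathbf x)$ be a polynomial of degree at most one in each variable,
with self-adjoint coefficients in $\C[\Sn_n]$, satisfying \textup{(a)} and
\textup{(b)}.  In any nonzero representation, the minimum of
$\ip{L(\mathbf x)v}{v}$ over $\mathbf x\in\Delta$ and unit vectors $v$ is
attained at a pair such that, for some $1\leqslant m<n$,
\begin{equation}\label{eq:extremal}
 x_1=\cdots=x_m=\frac1m,
 \qquad
 (i\,j)v=-v\quad\text{for all }i<j\leqslant m.
\end{equation}
\end{proposition}

\begin{proof}
The minimum $\gamma$ exists by compactness.  Choose a minimising pair
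$(\mathbf x,v)$ with as few nonzero weights as possible.  By (a), we may
assume that these are $x_1,\ldots,x_m$.

Fix $i<j\leqslant m$, and put $\tau=(i\,j)$ and $h=(x_i+x_j)/2$.  For
$\abs t\leqslant1$, replacing $(x_i,x_j)$ by $(h+th,h-th)$ gives a point of
$\Delta$.  The value of $L$ there has the form
\[
 M(t)=M_0+tM_1+t^2M_2.
\]
By (a), $\tau M(t)\tau=M(-t)$, so $M_0$ commutes with $\tau$ and $M_1$
anticommutes with it.  Write $v=v_++v_-$ with $\tau v_\pm=\pm v_\pm$.  By (b),
$M_2v_+=0$.  Hence
\[
 \ip{M(t)v}{v}
 =\ip{M_0v_+}{v_+}+\ip{M_0v_-}{v_-}
  +2t\operatorname{Re}\ip{M_1v_+}{v_-}+t^2\ip{M_2v_-}{v_-}.
\]
For $w=v_++tv_-$, the expansion of $\ip{M(1)w}{w}$ has the same four terms,
except that the second is multiplied by $t^2$.  This gives the
\textbf{merging identity}
\begin{equation}\label{eq:merging}
 \ip{M(t)v}{v}=\ip{M(1)w}{w}+(1-t^2)\ip{M(0)v_-}{v_-}.
\end{equation}

Take $t=(x_i-x_j)/2h$, so that the left-hand side is $\gamma$.  The point
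defining $M(1)$ has only $m-1$ nonzero weights, so it belongs to no minimising
pair.  If $w\neq0$, the right-hand side would therefore be strictly greater
than
\[
 \gamma\norm w^2+\gamma(1-t^2)\norm{v_-}^2=\gamma\norm v^2=\gamma.
\]
Thus $w=0$, which forces $v_+=0$ and $t=0$.  In other words, $(i\,j)v=-v$ and
$x_i=x_j$.
\end{proof}

For $X\subseteq[n]$, let
$\A_X=\frac1{\abs X!}\sum_{\sigma\in\Sn_X}\sgn(\sigma)\sigma$ be the
antisymmetriser.  It is a self-adjoint idempotent, so $\A_X\succeq0$.

\begin{proof}[Proof of Theorem~\ref{thm:octopus}]
By Proposition~\ref{prop:minimiser}, we need only consider a pair satisfying
\eqref{eq:extremal}.  The real number $c=\ip{(i\,n)v}{v}$ is the same for all
$i\leqslant m$, because $(j\,n)=(i\,j)(i\,n)(i\,j)$.  For $B\subseteq[m]$, the
identity and the transpositions $(i\,n)$ with $i\in B$ represent the left
cosets of $\Sn_B$ in $\Sn_{B\cup\set n}$.  Since $\A_Bv=v$, it follows that
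\begin{equation}\label{eq:cosets}
 \ip{\A_{B\cup\set n}v}{v}=\frac{1-\abs B\,c}{\abs B+1}.
\end{equation}
Taking $B=[m]$ shows that $c\leqslant1/m$.  Consequently,
\[
 \ip{\Omega(\mathbf x)v}{v}
 =(1-c)-\binom m2\frac2{m^2}=\frac1m-c\geqslant0.\qedhere
\]
\end{proof}

\begin{remark}
Zhu's equivalence between Theorem~\ref{thm:octopus} and positivity of the
critical $(2,2)$-coordinate~\cite[Section~4]{Zhu} can also be had without
Pl\"ucker relations, from the calculation in~\cite[Lemma~3.1]{CLR}.  For
positive $\mathbf x\in\Delta$, put $\mathbf z=(x_1,\ldots,x_{n-1},-1)$,
$T=\sum_{i<j\leqslant n}z_iz_j(i\,j)$, and
$\omega=-\sum_{i<j\leqslant n}z_iz_j>0$.  Then $\Omega(\mathbf x)=\omega+T$.
Writing $z^X=\prod_{i\in X}z_i$, we have
\[
 T^2-\omega^2=\sum_{\abs X=4}z^X\E_X^{(2,2)}
 =z_1\cdots z_n\,\pcoord^{(2,2)}(z_1^{-1},\ldots,z_n^{-1}).
\]
Indeed, in $T^2$ a double transposition on $X$ has coefficient $2z^X$, a
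$3$-cycle on $K$ has coefficient
$z^K\sum_{i\in K}z_i=-z^K\sum_{i\notin K}z_i$, and no other nonidentity
permutation occurs.  This matches the values $2,-1,0$ of $\chi^{(2,2)}$.  The
coefficients of the identity then agree because both sides vanish in the
trivial representation.  As $z_1\cdots z_n<0$, the coordinate is positive
semidefinite exactly when $\omega+T$ and $\omega-T$ are.  These two conditions
are equivalent, by tensoring with the sign representation.
\end{remark}

\section{Row and column generalisations}\label{sec:rows}

For a row or a column of $k$ boxes, $\vartheta(\lambda)=k/(k+1)$, so
Theorem~\ref{thm:one-negative} asks for
$a\geqslant k(x_1+\cdots+x_{n-k})$.  Proposition~\ref{prop:minimiser} leads to
the exact condition.  For $\lambda=(1,1)$, its sufficiency is the Octopus
inequality.

\begin{theorem}\label{thm:rows}
Suppose that $\lambda=(k)$ or $(1^k)$ with $1\leqslant k<n$, and that
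$x_1,\ldots,x_{n-1},a>0$.  Then
\[
 \pcoord^\lambda\bigl(x_1^{-1},\ldots,x_{n-1}^{-1},-a^{-1}\bigr)\succeq0
 \qquad\text{if and only if}\qquad
 a\geqslant\sum_{i<n}x_i.
\]
\end{theorem}

\begin{proof}
Tensoring with the sign representation exchanges the two partitions, so we may
use either one in each direction.  Rescale so that $\sum_{i<n}x_i=1$.  As in
Section~\ref{sec:gradient}, the coordinate is $F-G/a$ with $G\succeq0$.

For sufficiency, it is thus enough to treat $a=1$.  Take $\lambda=(1^k)$.
Multiplied by $x_1\cdots x_{n-1}/k!$, the coordinate becomes
\[
 L(\mathbf x)
 =\sum_{\substack{B\subseteq[n-1]\\\abs B=k-1}}x^B\A_{B\cup\set n}
 -\sum_{\substack{X\subseteq[n-1]\\\abs X=k}}x^X\A_X.
\]
This polynomial satisfies (a).  It satisfies (b) because an antisymmetriser on
a set containing $i$ and $j$ annihilates the vectors fixed by $(i\,j)$.  So we
need only consider a pair as in \eqref{eq:extremal}.  If $m<k$, the second sum
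vanishes and $L(\mathbf x)\succeq0$.  Otherwise, \eqref{eq:cosets} and
$c\leqslant1/m$ give
\[
 m^k\ip{L(\mathbf x)v}{v}
 =m\binom m{k-1}\frac{1-(k-1)c}{k}-\binom mk
 \geqslant\binom m{k-1}\frac{m-k+1}{k}-\binom mk=0.
\]

For necessity, take $\lambda=(k)$, and regard
$\mathbf z=(x_1,\ldots,x_{n-1},-1)$ as a vector in the permutation module
$\C^n$.  The operator $\E_X^{(k)}/k!$ replaces the entries indexed by $X$ by
their mean.  Since $\sum_iz_i=0$,
\begin{equation}\label{eq:test-vector}
 \frac1{k!}\ip{\E_X^{(k)}\mathbf z}{\mathbf z}
 =\sum_{i\notin X}z_i^2+\frac1k\Bigl(\sum_{i\notin X}z_i\Bigr)^2
 =\frac{k+1}k\sum_{i\notin X}z_i^2
  +\frac1k\sum_{\substack{i,j\notin X\\i\neq j}}z_iz_j.
\end{equation}
Multiply by $z^X$, sum over $X$, and group the terms according to
$Y=X\cup\set i$.  The result is
\[
 \frac{k+1}k\sum_{\abs Y=k+1}z^Y
 \Bigl(\sum_{i\in Y}z_i+\sum_{j\notin Y}z_j\Bigr)=0.
\]
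As $\sum_Xz^X\E_X^{(k)}=z_1\cdots z_n(F-G)$, we conclude that
$\ip{F\mathbf z}{\mathbf z}=\ip{G\mathbf z}{\mathbf z}$.  This number is
positive: since $k<n$, the element $G$ is a nonempty positive combination of
the $\E_X^{(k)}$ with $n\notin X$, and for these \eqref{eq:test-vector} is at
least $z_n^2=1$.  Hence $\ip{(F-G/a)\mathbf z}{\mathbf z}<0$ when $a<1$.
\end{proof}

\begin{remark}
The condition $a\geqslant\sum_{i<n}x_i$ is also sufficient whenever
$\vartheta(\lambda)\leqslant1/2$, by Theorem~\ref{thm:one-negative}; this
is~\cite[Corollary~3.1]{Zhu}.  We do not know whether it is sufficient for
every nonempty partition.  Our argument does not settle this, because
property (b) fails for a general character sum.
\end{remark}

\end{document}
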